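\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:det}}
\newtheorem*{thmC}{Theorem \ref{thm:incomp}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\gn}[1]{\lVert #1\rVert}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pmc}{\backslash\backslash}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{Hyperbolic Volume of Random Petal Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every knot has a petal projection, in which all strands pass through a single crossing. Ordering $n$ such strands at random gives a random knot. Experiments suggest that its volume grows like $n\log n$, and an upper bound of this order is known. We prove that the matching lower bound holds with probability tending to one. The proof cuts along incompressible surfaces and doubles, twice, to reach a surface bundle whose volume can be estimated from a permutation.
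\end{abstract}

\maketitle

\section{Introduction}

Given a knot in the 3-sphere, we can look for a projection in which all of the crossing happens at one point. A \emph{petal projection} consists of an odd number $n$ of straight strands through that point, joined in turn by $n$ loops, no one of which lies inside another. The knot is determined by the order of the heights of the strands, and it was proved in \cite{Petal} that every knot arises this way.

Choosing the order uniformly at random gives a random knot $K_n$. This is the \emph{Petaluma model} of Even-Zohar, Hass, Linial and Nowik \cite{EHLN1}. They studied the finite type invariants of $K_n$, and in \cite{EHLN2} they proved that the probability of any given knot type tends to zero.

We are interested in the volume of $K_n$. For a knot $K$, let $\vol(K)$ be the sum of the volumes of the hyperbolic pieces of its complement. This is the usual volume when $K$ is hyperbolic. In general it equals $v_3\gn{S^3\setminus K}$, where $v_3$ is the volume of the regular ideal tetrahedron and $\gn{\cdot}$ is the Gromov norm.

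Even-Zohar's survey \cite{EZ} reports experiments in which the volume of $K_n$ grows like $n\log n$. It records an upper bound of that order, obtained from the bipyramid decompositions of Adams and Kehne \cite{AK}, and raises the problem of finding such a lower bound. We know of no earlier lower bound that grows faster than linearly. The difficulty is that a petal projection is far from alternating, and a complicated diagram can unravel. Our main result solves this problem.

\begin{thmA}
There are constants $0<c<C$ such that, with probability tending to $1$ as the odd integer $n$ tends to infinity,
$$c\,n\log n\le \vol(K_n)\le C\,n\log n.$$
The upper bound holds for every knot with $n$ petals. In particular, the expected volume has order $n\log n$.
\end{thmA}

It follows that, with probability tending to $1$, every ordinary diagram of $K_n$ has at least a constant times $n\log n$ crossings. We do not prove that $K_n$ is usually hyperbolic, which is a separate conjecture.

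Our method comes from work of Adams and Simons \cite{AS} on the composition of virtual knots. They assign a volume to a piece of a knot complement by doubling the piece. They then use the inequality of Agol, Storm and Thurston \cite{AST}, as extended in \cite{CFW}, to show that this volume survives when the piece is glued to something else. In their setting the gluing surface is part of the construction. In ours it has to be found, and the horizontal spheres that we would like to use may be compressible. We show that they can be repaired without disturbing the part of the knot we need. The terms below are defined in Section \ref{sec:def}. A random knot satisfies the hypotheses with probability tending to $1$.

\begin{thmC}
Let $K$ be a well prepared petal knot containing a clean $\sigma$-tangle $T$. Then $K$ can be isotoped, keeping $T$ fixed, so that the punctured spheres $S^+\setminus K$ and $S^-\setminus K$ are incompressible in $S^3\setminus K$.
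\end{thmC}

Doubling has a second benefit. No strand can be erased from a knot without losing control of its volume. In the double, however, the strands become separate closed components, and erasing a component can only lower the volume. So we may keep a carefully chosen family of strands, which records a permutation $\sigma$, and discard the rest. Cutting and doubling once more gives a bound in terms of the number $p(\sigma)$ of certain four-point patterns in $\sigma$, which we call pinwheels.

\begin{thmB}
Let $K$ be a well prepared petal knot containing a clean $\sigma$-tangle. Then
$$\vol(K)\ge \frac{v_3}{16}\,p(\sigma).$$
\end{thmB}

A random permutation of $l$ letters has on the order of $l\log l$ pinwheels, and this is the source of the logarithm. The same patterns appear, under the name z-rectangles, in lower bounds for binary search trees \cite{LW}. The connection between such trees and hyperbolic volume goes back to Sleator, Tarjan and Thurston \cite{STT}.

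Section \ref{sec:inc} contains the topology, Section \ref{sec:vol} the volume bounds, and Section \ref{sec:rand} the probability. Section \ref{sec:ex} gives two examples.

\section{Defining Petal Knots and Their Arcs}\label{sec:def}

We view $S^3$ as $S^2\times\mathbb R$ with two points added, and call the second coordinate $z$ the \emph{height}. Fix a chart of $S^2$ with coordinates $(x,u)$. The line $x=u=0$ is the \emph{axis}.

Let $n$ be odd and let $h_1,\dots,h_n$ be distinct numbers in $(0,1)$, indexed modulo $n$. Put $\theta_j=j\pi/n$. The $j$-th \emph{chord} is the diameter of the unit circle with direction $\theta_j$, placed at height $h_j$. The $j$-th \emph{petal} joins an end of chord $j$ to an end of chord $j+1$. It lies over the arc of the unit circle from angle $\theta_j+j\pi$ to angle $\theta_{j+1}+j\pi$, and its height is monotone. The chords and petals together form the petal knot $K$. Taking the $h_j$ independent and uniform gives $K_n$.

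Let $S^-$ and $S^+$ be the spheres $z=1/3$ and $z=2/3$. We assume that they contain no chord. They divide $S^3$ into a lower ball $B^-$, a \emph{slab} $X$ and an upper ball $B^+$, and they divide $K$ into \emph{arcs}. We name five kinds of arc.

\begin{definition}
An arc in $X$ with one end on each sphere is a \emph{through arc}. An arc in $X$ with one chord and both ends on $S^+$ is a \emph{cup}. An arc in $X$ with both ends on $S^-$ is a \emph{hairpin} if its chords are $j$ and $j+1$, with $j$ even and $h_j<h_{j+1}$.

Now consider an arc in $B^+$ such that the chords of $K$ just before and just after it lie in $B^-$. It is a \emph{cap} if it has one chord. It is a \emph{coil} if it has five chords, with heights in the relative order $(3,1,4,2,5)$. The second and fourth chords of a coil are \emph{low} and the others are \emph{high}. Caps and coils in $B^-$ are defined by the reflection $z\mapsto 1-z$.
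\end{definition}

Caps and coils will hold the spheres $S^\pm$ in place. Cups and hairpins will carry the volume. Divide $(1/3,2/3)$ into seven equal intervals $I_1,\dots,I_7$, from bottom to top. A hairpin has \emph{type} $(a,b)$ if its lower chord has height in $I_a$ and its upper chord has height in $I_b$.

\begin{definition}
A \emph{block} is a run of sixteen consecutive chords, with indices in $[1,n/4]$, that contains four hairpins of types $(3,7)$, $(2,7)$, $(1,7)$ and $(1,5)$, in this order. Its \emph{key} is the lower chord of its second hairpin.

Let $\sigma$ be a permutation of $\{1,\dots,l\}$. A \emph{$\sigma$-tangle} consists of the hairpins of $l$ disjoint blocks, together with $l+3$ cups having indices in $[n/2,3n/4]$. We require that:
\begin{itemize}
\item one cup has height in $I_4$, and one has height in $I_6$;
\item the other $l+1$ cups have heights in $I_2$, and these alternate with the heights of the $l$ keys;
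\item the key of the $j$-th block is the $\sigma(j)$-th lowest key.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{pinwheel} of $\sigma$ is a quadruple $a<b<c<d$ with $\sigma(b)<\sigma(d)<\sigma(a)<\sigma(c)$, such that no other $j$ between $a$ and $d$ has $\sigma(j)$ between $\sigma(b)$ and $\sigma(c)$. The number of pinwheels is denoted $p(\sigma)$.
\end{definition}

Finally, we describe the rare coincidences near which the knot might simplify. Set
$$g=n^{-1/10},\qquad \lambda=\lceil 10\log n\rceil,\qquad L=100\lambda .$$

\begin{definition}
A \emph{witness} is either a chord outside $X$ whose height is within $2g$ of one of $0,1/3,2/3,1$, or a pair of chords in the same ball $B^\pm$ whose heights differ by at most $2g$. An arc is \emph{clean} if every witness whose indices are all within $L$ of the indices of the arc includes a chord of the arc itself. A $\sigma$-tangle is clean if all of its arcs are.
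\end{definition}

\begin{definition}
A petal knot is \emph{well prepared} if the following hold.
\begin{enumerate}
\item Any $\lambda$ consecutive chords include one in $B^+$ and one in $B^-$.
\item No $3L$ consecutive chords contain $20$ disjoint witnesses.
\item The ball $B^+$ contains a clean cap with height in $(1-2g,1-g)$. For each integer $k\ge0$ with $\frac23+(k+1)g\le 1-2g$, it contains a clean coil with low chords in $(\frac23+kg,\frac23+(k+1)g)$ and high chords in $(1-g,1)$. The reflected statements hold in $B^-$.
\end{enumerate}
\end{definition}

\section{Proving Incompressibility}\label{sec:inc}

In this section we produce the two surfaces along which we will cut. Throughout, a petal that leaves the region under discussion may be straightened to a vertical segment, which we call a \emph{leg}.

\subsection{Arcs That Cannot Be Separated}

\begin{lemma}\label{lem:hook}
Let $a$ be a cup whose height lies between the heights of the two chords of a hairpin $b$. Let $D\subset X$ be a properly embedded disk that misses $a\cup b$. Then the ball that $D$ cuts off from $X$ contains neither $a$ nor $b$.
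\end{lemma}

\begin{proof}
Close up $a$ by an arc in $S^+$ and $b$ by an arc in $S^-$. The linking number of the resulting loops does not depend on these choices. The first loop bounds a vertical disk above its chord, and the second meets this disk once. So the linking number is $\pm1$. If the ball contained one of the two arcs, we could close that arc up inside the ball. The ball misses the other arc and the other sphere, so the linking number would be $0$.
\end{proof}

In a ball, all arcs end on the same sphere and this argument is not available. We use knotting instead.

\begin{lemma}\label{lem:coil}
Let $c$ be a coil in $B^+$, and let $z_0>2/3$ be lower than all its chords. Let $a$ be any properly embedded arc in $B^+$ that misses $c$. Suppose that the part of $a$ above height $z_0$ consists of one chord of $K$ and two descending legs, and that this chord lies between the low and high chords of $c$. Then no properly embedded disk in $B^+$ separates $a$ from $c$.
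\end{lemma}

\begin{proof}
Let $B$ be the ball $z\ge z_0$. We first show that no disk in $B$ separates $a\cap B$ from $c\cap B$. Close up $c\cap B$ by a straight segment in $\partial B$, obtaining a knot $\hat c$. This is the petal knot with heights $(3,1,4,2,5)$, which is a trefoil \cite{Petal}. Close up $a\cap B$ by an arc of $\partial B$ outside the unit circle, obtaining an unknot $O$.

The high chords of $c$ all pass over the chord of $a$ in one direction. The low chords and the closing segment all pass under it in the other direction. So $\hat c$ is a closed 3-braid with axis $O$.

A separating disk would give a ball that misses $O$ and meets $\hat c$ in a single trefoil-knotted arc. Lift this ball to the infinite cyclic cover of $S^3\setminus O$. There each lift of $\hat c$ is a straight line, up to isotopy, and the complement of such a line has fundamental group $\mathbb Z$. A line with a local trefoil has nonabelian complement group, so this is a contradiction.

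Thus the four-times punctured sphere $\partial B\setminus(a\cup c)$ is incompressible to the inside. It is also incompressible to the outside. Indeed, a disk there cuts off a ball from the shell between $\partial B$ and $S^+$, and all four strands cross the shell, so that ball contains none of them.

Now suppose a disk in $B^+$ separates $a$ from $c$. By the usual innermost disk exchanges, which do not change its boundary, we may make it disjoint from $\partial B$. It then misses $B$. But $B$ is connected and meets both $a$ and $c$.
\end{proof}

\subsection{The Level Spheres Can Be Made Incompressible}

\begin{theorem}\label{thm:incomp}
Let $K$ be a well prepared petal knot containing a clean $\sigma$-tangle $T$. Then $K$ can be isotoped, keeping $T$ fixed, so that the punctured spheres $S^+\setminus K$ and $S^-\setminus K$ are incompressible in $S^3\setminus K$.
\end{theorem}

\begin{proof}
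Fix caps and coils as in condition (3), with one cap in each ball. We call an arc \emph{protected} if it belongs to $T$, is one of these caps or coils, or is a through arc adjacent to one of these caps or coils. Choose thin collars of $S^\pm$ that contain no chords.

\step{Pushing arcs}
If one of the punctured spheres is compressible, there is a compressing disk in one of the three regions. A disk in $X$ cuts off a unique ball. A disk in $B^\pm$ cuts it into two balls, and we choose the one that misses the protected cap. The chosen ball contains at least one arc. By an isotopy supported near this ball, we push it across the sphere and into the collar on the other side. We say that the arcs in it have been \emph{pushed}. They become joined to the arcs on the other side with which they shared endpoints.

Each push lowers the number of punctures. So the process stops, and when it does the punctured spheres are incompressible. We must show that $T$ is never disturbed.

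At every stage, each arc is a union of consecutive original arcs. An original arc that has been part of a pushed arc is called \emph{moved}, as are its chords, and it lies in the collars. The other original arcs are unchanged outside the collars. Every arc in $B^\pm$ contains an unmoved chord, because an arc arriving in a ball is joined to arcs already there. We prove the following by induction on the number of pushes.
\begin{enumerate}
\item[(a)] No protected arc has been pushed or joined to another arc.
\item[(b)] Every arc pushed out of $B^\pm$ had at most $L$ chords, and contained a witness whose chords were unmoved until that push.
\end{enumerate}
Note that the witnesses in (b) are pairwise disjoint. Assume (a) and (b), and consider the next push.

\step{Protected arcs are not pushed}
Every hairpin of $T$ satisfies the hypothesis of Lemma \ref{lem:hook} with the cup in $I_4$. Every cup of $T$ satisfies it with a hairpin of type $(1,7)$. So no arc of $T$ is pushed. A through arc is not pushed because its ends lie on different spheres. The protected caps are not pushed by our choice of ball. By Lemma \ref{lem:coil}, each protected coil is on the same side of the disk as the protected cap in its ball.

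\step{An arc pushed out of a ball contains a witness}
Let $a$ be an arc in $B^+$ whose unmoved chords contain no witness. Its highest unmoved chord has height $h\in(\frac23+2g,1-2g)$, and its other unmoved chords are lower than $h-2g$. Some protected coil has its low chords in $(h-2g,h)$ and its high chords above $h$. The moved parts of $a$ lie in the collar. So Lemma \ref{lem:coil} applies, with $z_0$ just below the low chords, and $a$ is on the same side of the disk as this coil. Hence $a$ is not pushed. The same argument applies in $B^-$.

\step{An arc pushed out of a ball is short}
Suppose such an arc has more than $L$ chords. Choose $L$ consecutive ones and divide them into $100$ runs of length $\lambda$. By condition (1), each run passes from one ball to the other along an original through arc.

This through arc could not be pushed on its own. So at some earlier stage, an arc pushed out of a ball was attached directly to one of its ends. That arc contained a chord of the run, and by (b) it had at most $L$ chords. Since an arc has only two ends, we obtain at least $50$ different pushed arcs in this way. Their witnesses are disjoint and lie among $3L$ consecutive chords, contradicting condition (2). This proves (b).

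\step{Protected arcs are not joined to other arcs}
A protected arc in $X$ could only be joined to an arc pushed out of a ball. That arc would be next to a clean arc of $T$, or would be separated from a clean cap or coil by a through arc with no chords. By (b), it would contain a witness within distance $L$ of the clean arc, using none of the clean arc's chords. This is impossible. A protected cap or coil could only be joined to one of the adjacent through arcs, and these are not pushed. This proves (a) and completes the induction.
\end{proof}

\subsection{The Double Contains a Second Incompressible Surface}\label{sec:second}

Let $T$ be a $\sigma$-tangle, and forget all other arcs. Doubling $(X,T)$ over $S^+\cup S^-$ gives a link $L_T$ in $Y=S^2\times S^1$. We begin by putting $T$ in a standard position. The isotopies below are allowed to move endpoints along $S^\pm$, which does not affect the double.

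\step{The cups}
Each cup lies in its own vertical plane through the axis. Slide its legs outward in that plane to a radius in $(1,2)$, giving higher cups smaller radii. Then rotate each cup about the axis into the plane $x=0$. No two cups collide, since a leg of one cup is farther from the axis than all of any higher cup. No cup meets a hairpin, since the directions of the cups stay in $[\pi/2,3\pi/4]$ and those of the hairpins lie in $(0,\pi/4]$. The cups are now nested U-shaped arcs in one plane.

\step{The hairpins}
Each hairpin meets the plane $x=0$ at two points, its \emph{feet}. Since its first index is even, the petal between its chords lies in $x>0$. We call the part in $x\ge0$ its \emph{bend}. The two remaining parts, its \emph{tails}, descend to $S^-$ in $x<0$. Slide the feet horizontally until each bend lies in a plane $u=\text{constant}$, with $|u|<1$. This causes no collisions, because the chords have different heights and stay inside the unit circle. The constants increase with the index of the hairpin.

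\step{The surface}
Let $Q$ be the half-cylinder given by $x\ge0$, $x^2+u^2\le4$ and $z_1\le z\le 2/3$, where $z_1$ is slightly larger than $1/3$. It contains the bends. Its frontier in $X$ is a disk, which contains the cups as parallel arcs. So $Q$ doubles to a ball $\hat Q\subset Y$, and the cups double to parallel circles on $\partial\hat Q$. Let $\Sigma$ be the surface $\partial\hat Q\setminus L_T$.

\step{The inside of $\hat Q$}
The bends lie in a box $Q_0\subset Q$, with one face in the plane $x=0$, and each cup crosses this face in a horizontal segment. Shrinking $Q$ onto $Q_0$ identifies the frontier of $Q$ with this face, and $Q\cap S^+$ with the other five faces.

Let $e$ be the segment coming from the cup in $I_4$. Each bend has one foot below $e$ and one above, so it can be made transverse to the half-planes bounded by $e$, without leaving its own plane. These half-planes give a homeomorphism
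$$Q_0\setminus N(e)\cong F\times[0,1],\qquad F=[-1,1]\times[0,1],$$
which preserves $u$ and takes each bend to a segment $\{\text{point}\}\times[0,1]$. We use coordinates $(u,\rho)$ on $F$, with $\rho=0$ along $e$. We take $F\times\{0\}$ to be the part of the face below $e$, on which $\rho$ increases downward.

The cups in $I_2$ become $l+1$ horizontal segments in $F\times\{0\}$. Call their union $\alpha$. Call the part of $F$ where $\rho$ is smaller than on all of them \emph{near}, and the part where $\rho$ is larger than on all of them \emph{far}. Each block marks four points of $F$. In order of increasing $u$, they are a near point, a \emph{key point} between two segments of $\alpha$, and two far points.

The cup in $I_6$ becomes an arc $\beta\subset F\times\{1\}$, which is a graph over the $u$-axis. In each block, the first three hairpins have their upper chords above this cup, and the fourth has its upper chord below. So the first three points lie on the side of $\beta$ where $\rho$ is larger, and the fourth lies on the other side. Up to isotopy, $\beta$ is therefore the following zigzag. It starts in the near part and passes the first three points of a block at very small $\rho$. It crosses all of $\alpha$, passes beyond the fourth point, and crosses back to begin the next block. After the last block it ends in the far part.

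Doubling over $S^+$ doubles $F$ along its three sides other than $\rho=0$. This gives a disk $\hat F$, in which $\alpha$ doubles to a family $\hat\alpha$ of concentric circles and $\beta$ to a closed curve $\hat\beta$. Let $\hat F^\circ$ be the interior of $\hat F$ with the marked points and their mirror images removed. Then the part of $Y\setminus L_T$ inside $\hat Q$ is $\hat F^\circ\times[0,1]$, with $\hat\alpha$ removed from one end and $\hat\beta$ from the other. The rest of the two ends is $\Sigma$.

\begin{lemma}\label{lem:second}
The surface $\Sigma$ is incompressible in $Y\setminus L_T$, and $Y\setminus L_T$ is irreducible.
\end{lemma}

\begin{proof}
Each curve of $\hat\alpha$ and $\hat\beta$ encloses marked points. So the components of $\Sigma$ are $\pi_1$-injective subsurfaces of $\hat F^\circ$, and $\Sigma$ is incompressible to the inside. The inside is a product and hence irreducible.

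Outside $\hat Q$, each tail doubles to an arc that joins a foot to its mirror image through $S^-$. Closing this arc up through $\hat Q$ gives a generator of $\pi_1(Y)=\mathbb Z$. Note that a foot and its mirror image lie in the same component of $\partial \hat Q$ minus the parallel circles, and that each circle has feet on both sides.

Let $D$ be a disk outside $\hat Q$ that misses $L_T$ and has boundary on $\Sigma$. Its boundary divides $\partial\hat Q$ into disks $D_1$ and $D_2$. Suppose the sphere $D\cup D_1$ is nonseparating in $Y$. Then it has algebraic intersection $\pm1$ with every generator, so $\partial D$ separates every foot from its mirror image. This fails for a foot in a component that does not contain $\partial D$.

So $D$ cuts off a ball from the outside of $\hat Q$, say along $D_1$. This ball contains none of the doubled tails, since they close up to generators. Hence $D_1$ contains no feet, and therefore no circles. So $\partial D$ is trivial in $\Sigma$.

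Finally, a sphere outside $\hat Q$ that misses the doubled tails misses a generator of $\pi_1(Y)$. It therefore bounds a ball in $Y$, and this ball cannot contain $\hat Q$ together with the tails. So the outside is irreducible. Two irreducible manifolds glued along an incompressible surface give an irreducible manifold.
\end{proof}

\section{Volume Bounds}\label{sec:vol}

\subsection{Cutting and Doubling}

We use the following facts about the Gromov norm of orientable 3-manifolds with torus boundary; see \cite{Gromov}, \cite{Soma} and \cite[Chapter 6]{Th1}. For an irreducible manifold, $v_3$ times the norm is the total volume of the hyperbolic pieces. The norm is subadditive under gluing along tori. In particular, Dehn filling does not increase it.

For a surface $\Sigma\subset M$, let $D(M\pmc\Sigma)$ be the manifold obtained by cutting along $\Sigma$ and doubling over the resulting copies of $\Sigma$. We need Theorem 9.1 of \cite{AST}.

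\begin{theorem*}[Agol, Storm and Thurston]
If $M$ is a hyperbolic 3-manifold of finite volume and $\Sigma$ is a properly embedded $\pi_1$-injective surface in $M$, then $\vol(M)\ge\frac12 v_3\gn{D(M\pmc\Sigma)}$.
\end{theorem*}

Our manifolds are not known to be hyperbolic, so we record a routine extension.

\begin{lemma}\label{lem:ast}
Let $M$ be compact, orientable and irreducible, with torus boundary. Let $\Sigma\subset M$ be a two-sided incompressible surface whose components have negative Euler characteristic. Then $\gn M\ge\frac12\gn{D(M\pmc\Sigma)}$.
\end{lemma}

\begin{proof}
Isotope $\Sigma$ to meet the JSJ tori minimally. It then meets each piece $M_i$ in an incompressible surface $\Sigma_i$, and $D(M\pmc\Sigma)$ is obtained by gluing the manifolds $D(M_i\pmc\Sigma_i)$ along tori. If $M_i$ is Seifert fibered, then $\Sigma_i$ is horizontal or vertical, and this double has norm zero. If $M_i$ is hyperbolic, the double has norm at most $2\gn{M_i}$ by the theorem above. Now add over $i$.
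\end{proof}

\subsection{Surface Bundles}

Let $\varphi$ be a pseudo-Anosov map of a punctured surface, such that all singularities of its invariant foliations are at punctures. Let $M_\varphi$ be its mapping torus. Give the surface the flat metric in which the foliations are horizontal and vertical. Let $Z$ be the metric completion of the universal cover, and call the added points \emph{cusps}. The group $\Gamma=\pi_1(M_\varphi)$ acts on $Z$ by orientation-preserving affine maps. The cusps correspond to the boundary components of the universal cover of $M_\varphi$.

A \emph{rectangle} is an open Euclidean rectangle in $Z$, with horizontal and vertical sides, that contains no cusp. No horizontal or vertical segment joins two cusps. Each maximal rectangle has exactly one cusp in the interior of each side. We call these cusps $S$, $N$, $W$ and $E$, on the bottom, top, left and right respectively. We use Agol's veering triangulation \cite{Ag3}, in the form given by Gu\'eritaud \cite{Gu}.

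\begin{theorem*}[Agol, Gu\'eritaud]
The quadruples $(S,N,W,E)$ of the maximal rectangles are the tetrahedra of a $\Gamma$-invariant ideal triangulation of the universal cover of $M_\varphi$. In oriented coordinates, this order of the vertices orients all the tetrahedra consistently.
\end{theorem*}

Call a maximal rectangle a \emph{pinwheel} if, in oriented coordinates, $S$ is to the left of $N$ and $W$ is higher than $E$. Pinwheels give one of the two kinds of hinge tetrahedra. Worden \cite{W} asked about lower bounds on volume in terms of hinges, and observed that a conjecture of Casson would imply one. We need such an estimate only as a tool, and we include a proof. The idea of bounding the number of configurations that one simplex can account for is borrowed from Agol \cite{Ag1}.

\begin{lemma}\label{lem:bundle}
If there are at least $p$ orbits of pinwheels under $\Gamma$, then $\gn{M_\varphi}\ge p/4$.
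\end{lemma}

\begin{proof}
By a \emph{leaf} we mean a complete horizontal line that misses the cusps. Leaves are disjoint, each separates $Z$ in two, and they pass through all but countably many heights of any rectangle.

Suppose two leaves both cross rectangles $R$ and $R'$. Together with vertical segments in $R$ and $R'$, they bound a disk in the plane $Z\setminus\{\text{cusps}\}$. This disk is a Euclidean rectangle. So all leaves between the two cross both $R$ and $R'$, and we can put $R$ and $R'$ in one coordinate system. We also obtain the following.
\begin{enumerate}
\item[$(*)$] Suppose the leaves through an open interval of heights of $R$ all cross $R'$. If a cusp lies on a vertical side of $R$ at a height in this interval, then $R'$ does not extend past that side.
\end{enumerate}

\step{The cocycle}
A pinwheel has two oriented labelings of its cusps, which differ by a half turn. A \emph{framed} pinwheel $s$ is a pinwheel $P$ with one of these labelings. Give $S$ height $0$, and let $w$ and $h$ be the heights of $W$ and $N$. Let $R$ be the part of $P$ to the left of $N$, extended slightly upward. It has $W$ on its left side, $N$ on its right side and $S$ on its bottom side.

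For any cusp $q$, let $y(q)$ be the supremum of the heights of the leaves through $R$ that have $q$ above them. Set $y(q)=0$ if there are none. We divide the cusps into four classes:
$$A:\ y=0\text{ or }y>h,\qquad B:\ y=h,\qquad C:\ w\le y<h,\qquad D:\ 0<y<w.$$
These do not depend on how far $R$ was extended. The cusps $S,N,W,E$ lie in $A,B,C,D$ respectively.

Let $\epsilon_s$ be the alternating function on quadruples of cusps that equals $1$ on $A\times B\times C\times D$ and vanishes when two entries lie in the same class. It is pulled back from a top-dimensional cochain on a 3-simplex, so it is a cocycle. Let $\Omega=\sum_s\epsilon_s$, summed over all framed pinwheels.

\step{Values on tetrahedra}
Let $P'$ be a maximal rectangle whose cusps $a,b,c,d$ lie in $A,B,C,D$ respectively. We claim that $P'=P$. A leaf separating two cusps of $P'$ must cross $P'$. So the leaves of $R$ with heights in $(y(d),h)$ cross $P'$. By $(*)$, applied to $W$, the rectangle $P'$ does not extend to the left of $P$.

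Suppose $y(a)=0$. Then all leaves through $P$ cross $P'$, and by $(*)$, applied to $E$, the rectangle $P'$ does not extend to the right of $P$. The cusps $c$ and $d$ thus lie in the closure of $P$, at heights strictly between $0$ and $h$. So they are $W$ and $E$, and $P'=P$ by maximality.

Suppose instead that $y(a)>h$. Then $(*)$ applies to $N$, so $P'$ lies between the vertical sides of $R$. Since $R$ contains no cusp, the bottom cusp of $P'$ has height at most $0$, and so has $y=0$. But none of $a,b,c,d$ has $y=0$. This proves the claim.

The two framings of a pinwheel differ by an even permutation. So $\Omega$ equals $2$ on the tetrahedra of pinwheels and $0$ on all other tetrahedra.

\step{Uniqueness}
We claim that for given cusps $a,b,c,d$, at most one framed pinwheel has $(a,b,c,d)\in A\times B\times C\times D$. Let $s$ and $s'$ be two such, and use primes for objects belonging to $s'$.

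In order of strictly increasing $y$, the four cusps are either $a,d,c,b$ or $d,c,b,a$. In both cases some leaf separates the first two from the last two. Disjoint leaves cannot split four points into pairs in two different ways. So $s$ and $s'$ give the same order, say $q_1,q_2,q_3,q_4$.

The leaves separating $q_1$ from $q_4$ are linearly ordered, and those crossing $R$ form an interval in this order. The interval includes leaves that separate $q_1$ from the other three cusps, and leaves that separate $q_4$ from the other three. The same holds for $R'$. Hence there is an open interval $J$ of heights of $R$, containing $[y(q_2),y(q_3)]$, whose leaves all cross $R'$. The upward directions agree, and in common coordinates $y'(q_2)=y(q_2)$ and $y'(q_3)=y(q_3)$.

Suppose the order is $a,d,c,b$. Then $J$ contains the heights of $W$ and $W'$, so by $(*)$ the left sides of $R$ and $R'$ are aligned. If $N$ were lower than $N'$, the leaves just above $N$ would cross both $R$ and $R'$. The cusp $b$ would be below these leaves since $b\in B$, and above them since $b\in B'$. By symmetry $N$ and $N'$ have the same height, and so they are equal. Now $R$ and $R'$ have the same vertical sides, and therefore $S=S'$.

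Suppose the order is $d,c,b,a$. Then $N$ and $N'$ both have height $y(b)\in J$. By $(*)$ the right sides of $R$ and $R'$ are aligned, and $N=N'$. Assume $S'$ is lower than $S$. Since $R'$ does not contain $S$, it does not extend to the left of $S$. The cusp $W'$ is lower than $N$ and does not lie in $R$, so it is no higher than $S$. Since $d\in D'$, it lies below all leaves of $R'$ that are higher than $W'$. These include the leaves just above $S$, which also cross $R$. So $y(d)=0$, contradicting $d\in D$. By symmetry, $S=S'$.

In both cases $N=N'$ and $S=S'$, and so $s=s'$.

\step{The estimate}
Fix four cusps. Each $s$ on which $\epsilon_s$ is nonzero labels them as $a,b,c,d$, and different $s$ give different labelings. There is at most one way for a leaf to split the four cusps into pairs, and either $\{a,d\}$ or $\{c,d\}$ must be one of those pairs. This leaves $16$ labelings, half of them even and half odd. So the sum defining $\Omega$ is finite, and $|\Omega|\le 8$.

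Thus $\Omega$ is a bounded $\Gamma$-invariant cocycle. Choose an equivariant map from the points of the universal cover of $M_\varphi$ to the cusps, sending each boundary component to its own cusp. Evaluating $\Omega$ on the vertices of singular simplices gives a cocycle on $(M_\varphi,\partial M_\varphi)$ that is bounded by $8$. Its value on the fundamental class is the sum of $\Omega$ over the tetrahedra of $M_\varphi$, which is at least $2p$. Therefore $2p\le 8\gn{M_\varphi}$.
\end{proof}

\subsection{Petal Knots}

We are now ready to put the pieces together.

\begin{theorem}\label{thm:det}
Let $K$ be a well prepared petal knot containing a clean $\sigma$-tangle. Then
$$\vol(K)\ge \frac{v_3}{16}\,p(\sigma).$$
\end{theorem}

\begin{proof}
We may assume $p(\sigma)>0$. Let $T$ be the $\sigma$-tangle.

\step{The first double}
By Theorem \ref{thm:incomp}, we may assume the punctured spheres $S^\pm$ are incompressible. Cut along them and double. One component of the result is the complement of a link in $Y$ that contains $L_T$ as a sublink. Filling in the other components of this link and applying Lemma \ref{lem:ast}, we obtain
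$$\gn{S^3\setminus K}\ge\tfrac12\gn{Y\setminus L_T}.$$

\step{The second double}
By Lemma \ref{lem:second}, we may apply Lemma \ref{lem:ast} again, to $\Sigma$. By the description in Section \ref{sec:second}, the inside of $\hat Q$ doubles to
$$M=(\hat F^\circ\times S^1)\setminus\big(\hat\alpha\times\{0\}\ \cup\ \hat\beta\times\{\tfrac12\}\big),$$
where $S^1=\mathbb R/\mathbb Z$. So $\gn{Y\setminus L_T}\ge\frac12\gn M$.

\step{The bundle}
From the shape of the zigzag, the regions of $\hat F\setminus(\hat\alpha\cup\hat\beta)$ are as follows:
\begin{itemize}
\item quadrilaterals between consecutive circles of $\hat\alpha$;
\item bigons in the near part, each containing the first point of a block or its mirror image;
\item bigons in the far part, each containing the fourth point of a block or its mirror image;
\item a central polygon, containing the third points of the blocks;
\item an annulus along $\partial\hat F$.
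\end{itemize}
Fill in punctures until each bigon and the central polygon has exactly one, and each quadrilateral has at most one. Do this keeping the $l$ key points of $F$ and filling their mirror images. This is a Dehn filling of $M$. We regard $\partial\hat F$ as one more puncture.

Now apply Thurston's construction \cite{Th2}. It gives a flat structure with one rectangle for each point of $\hat\alpha\cap\hat\beta$ and one vertex for each region. The curves of $\hat\alpha$ are horizontal and $\hat\beta$ is vertical. For $m>0$, the product of twists $\varphi_m=\tau_{\hat\alpha}^m\tau_{\hat\beta}^{-m}$ is an affine pseudo-Anosov map that fixes every puncture. Its invariant directions tend to the horizontal and the vertical as $m\to\infty$. Every region other than a quadrilateral is punctured, so all singularities are at punctures. The mapping torus of $\varphi_m$ is obtained by filling the cusps at $\hat\alpha$ and $\hat\beta$. Hence $\gn M\ge\gn{M_{\varphi_m}}$.

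The rectangles coming from the crossings in $F$ form a grid with $l+1$ rows and $2l-1$ columns. Away from its top and bottom edges, the only punctures in the grid are the key points. These lie on distinct vertical lines of the grid, in the order of their blocks, and on distinct horizontal lines, in the order given by $\sigma$. So each pinwheel of $\sigma$ gives a closed flat rectangle that has one puncture in the interior of each side and no other punctures.

For large $m$, the same four punctures determine a maximal rectangle for the invariant directions of $\varphi_m$, with the same pattern. With the appropriate orientation of the surface, all of these rectangles are pinwheels. They involve different quadruples of punctures, and $\varphi_m$ fixes each puncture, so they lie in different orbits. By Lemma \ref{lem:bundle}, $\gn{M_{\varphi_m}}\ge p(\sigma)/4$. Altogether,
$$\gn{S^3\setminus K}\ \ge\ \tfrac12\gn{Y\setminus L_T}\ \ge\ \tfrac14\gn M\ \ge\ \tfrac14\gn{M_{\varphi_m}}\ \ge\ \tfrac1{16}\,p(\sigma).\qedhere$$
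\end{proof}

\section{Volumes of Random Petal Knots}\label{sec:rand}

We now take the heights to be independent and uniform in $(0,1)$. We say that an event is \emph{likely} if its probability tends to $1$. The symbols $c_0,c_1,\dots$ denote positive absolute constants.

\begin{lemma}\label{lem:prepared}
It is likely that $K_n$ is well prepared.
\end{lemma}

\begin{proof}
Condition (1) fails with probability at most $2n(2/3)^\lambda$, which tends to $0$.

A given chord or pair of chords is a witness with probability $O(g)$, and these events are independent for disjoint sets of chords. So condition (2) fails with probability at most $n\cdot O(L^2g)^{20}$. Since $g^{20}=n^{-2}$, this also tends to $0$.

For condition (3), divide the indices into $\lfloor n/3L\rfloor$ disjoint runs of length $3L$, and fix one of the required coils or caps. The five middle chords of a run form such a coil, or its middle chord forms such a cap, with probability at least $c_0g^5=c_0n^{-1/2}$. Given this, the arc is clean with probability $1-O(L^2g)$. These events depend only on the heights in the run. So no run succeeds with probability at most $\exp(-c_1n^{1/2}/L)$. Only $O(1/g)$ coils and caps are required, and the lemma follows.
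\end{proof}

\begin{lemma}\label{lem:select}
There is a rule for choosing a clean $\sigma$-tangle in $K_n$ that is likely to succeed with $l\ge c_2n$. Given success and the value of $l$, the permutation $\sigma$ is uniformly distributed.
\end{lemma}

\begin{proof}
Consider disjoint runs of sixteen indices in $[1,n/4]$, each starting at an index congruent to $3$ modulo $4$. These are blocks independently, with a fixed positive probability. Similarly, disjoint triples of indices in $[n/2,3n/4]$ independently give cups with height in $I_2$, $I_4$ or $I_6$, each with a fixed positive probability. The expected number of indices having a witness within distance $2L$ is $O(nL^2g)=o(n)$.

So it is likely that we can find $m=\lfloor c_3n\rfloor$ blocks whose hairpins are clean, $m$ clean cups in $I_2$, and clean cups in $I_4$ and $I_6$. Take the first ones in order of index. This choice depends only on the heights outside $X$, and on which interval $I_a$ contains each of the other heights. Given this information, the $m$ keys and $m$ cups in $I_2$ have independent uniform heights in $I_2$. So they occur in a uniformly random order.

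Keep each key for which the next of these $2m$ heights above it belongs to a cup, and keep that cup. Then discard the lowest kept key. The remaining keys alternate with the kept cups, as required. The number of kept keys has mean $m/2$ and variance $O(m)$, so it is likely that $l\ge m/4$. The rule treats all keys alike. Hence, given the set of blocks that remain, all orders of their keys are equally probable.
\end{proof}

\begin{lemma}\label{lem:perm}
For a uniformly random permutation $\sigma$ of $l$ letters, it is likely that $p(\sigma)\ge c_4\,l\log l$.
\end{lemma}

\begin{proof}
Realize $\sigma$ by $l$ independent uniform points in the unit square, and let $k=\lceil\log_2l\rceil$. For each $0\le j\le k$, divide the square into $2^k$ cells of width $2^{-j}$ and height $2^{j-k}$. Subdivide each cell into a $4\times4$ array. Call the cell \emph{good} if it contains exactly four points, and these lie in positions $(1,3)$, $(2,1)$, $(3,4)$ and $(4,2)$ of the array.

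A cell has area between $1/(2l)$ and $1/l$, so it is good with probability at least $c_5$. Moving one point changes the number of good cells for a given $j$ by at most $2$. By the bounded differences inequality, this number is at least $c_5l/2$, except with probability $e^{-c_6l}$. So it is likely that this holds for every $j$.

The four points of a good cell form a pinwheel. Its width lies between $2^{-j-1}$ and $2^{-j}$, so it determines $j$ and the cell. Hence there are at least $(k+1)c_5l/2$ different pinwheels.
\end{proof}

The upper bound of \cite{AK} concerns hyperbolic knots. For completeness, we give a version that applies to the Gromov norm of any petal knot.

\begin{lemma}\label{lem:upper}
Every knot with $n$ petals has volume $O(n\log n)$.
\end{lemma}

\begin{proof}
A petal knot has an arc presentation with $n$ arcs, whose binding is the axis. By \cite{Cr}, it is therefore the closure of a braid on at most $n$ strands that is a product of $n$ factors, each of which carries one strand over a set of consecutive strands. It suffices to bound the norm of the mapping torus of this braid, since the knot complement is a Dehn filling of it.

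A binary tree whose leaves are the strands, in order, defines a pants decomposition of the punctured disk by round curves. A rotation of the tree is an elementary move on the decomposition. Suppose the moving strand of a factor and the set it crosses are the two children of a node. Then the factor carries this decomposition to that of the tree with the two children exchanged.

Three splaying operations bring any tree to this form, and exchanging children does not alter the sizes of subtrees. So by the access lemma of Sleator and Tarjan \cite{ST}, all $n$ factors together require $O(n\log n)$ rotations. At most $2n$ further rotations return us to the initial tree.

Drill the curves of this path of pants decompositions out of the mapping torus. As shown by Agol \cite{Ag2}, the hyperbolic part of the result consists of two regular ideal octahedra for each move. The mapping torus is a Dehn filling of this manifold.
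\end{proof}

\begin{theorem}\label{thm:main}
There are constants $0<c<C$ such that, with probability tending to $1$ as the odd integer $n$ tends to infinity,
$$c\,n\log n\le \vol(K_n)\le C\,n\log n.$$
The upper bound holds for every knot with $n$ petals. In particular, the expected volume has order $n\log n$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:prepared}, \ref{lem:select} and \ref{lem:perm}, it is likely that $K_n$ is well prepared and contains a clean $\sigma$-tangle with $l\ge c_2n$ and $p(\sigma)\ge c_4\,l\log l$. The lower bound now follows from Theorem \ref{thm:det}. The upper bound is Lemma \ref{lem:upper}.
\end{proof}

The constant $c$ given by this proof is very small, because we discard most of the strands. We expect that the two constants can be made to meet.

\begin{conjecture}
The ratio $\vol(K_n)/(n\log n)$ converges in probability to a constant.
\end{conjecture}

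Note that we used in an essential way the fact that any two chords of a petal knot cross. The argument does not apply as it stands to random grid diagrams, although we expect their volumes to have the same order of growth.

\section{Explicit Examples}\label{sec:ex}

\begin{example}
The permutation $(3,1,4,2)$ has one pinwheel. The permutation $\sigma=(5,3,1,6,4,2)$ has two, with values $5,3,6,4$ and $3,1,4,2$. The values $5,1,6,2$ are in the right relative order, but they do not form a pinwheel, because $3$ and $4$ lie inside their bounding box. So Theorem \ref{thm:det} gives $\vol(K)\ge v_3/8$ for any well prepared knot containing a clean $\sigma$-tangle, whatever its other strands may be.
\end{example}

\begin{example}
We can compute the mean of $p(\sigma)$ exactly. Fix $s\ge4$ consecutive positions, and rank the values there from $1$ to $s$. The first and last positions are the ends of a pinwheel exactly when their ranks are $r+1$ and $r$, for some $2\le r\le s-2$, and rank $r-1$ occurs before rank $r+2$. This has probability $(s-3)/(2s(s-1))$. So for a uniformly random permutation of $l$ letters,
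$$\mathbb E\,p(\sigma)=\sum_{s=4}^{l}(l-s+1)\,\frac{s-3}{2s(s-1)}\ \sim\ \frac12\,l\log l .$$
For $l=4$ this gives $1/24$, as it should, since only $(3,1,4,2)$ has a pinwheel.
\end{example}

\end{document}
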